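# One Modulator Suffices for Deleting, Eliminating and Decomposing to Hereditary Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A modulator of a graph to a class $\mathcal H$ is a vertex set whose removal leaves a member of $\mathcal H$. Minimizing its size, the treedepth of its torso, or the treewidth of its torso gives the parameters $\mathbf{mod}_{\mathcal H}$, $\mathbf{ed}_{\mathcal H}$ and $\mathbf{tw}_{\mathcal H}$. Agrawal et al. [SODA 2022] proved that the three resulting problems are non-uniformly FPT-equivalent when $\mathcal H$ is hereditary, union-closed and CMSO-definable.

We show that the three problems have a common near-optimal solution. For every hereditary union-closed class and every graph, one modulator has size at most $(1+\varepsilon)\,\mathbf{mod}_{\mathcal H}$, while the treedepth and the treewidth of its torso are both within a factor $O(1/\varepsilon)$ of optimal. The dependence on $\varepsilon$ is tight.

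We also give a uniform polynomial-time algorithm that turns any approximation algorithm for vertex deletion into one that approximates all three measures with a single modulator. For example, ratio $\alpha$ for deletion yields ratio $O(\alpha\sqrt{\log(2\alpha k)})$ for $k=\mathbf{tw}_{\mathcal H}+1$. Together with a converse reduction, this shows that for every such class recognizable in polynomial time, either all three problems have polynomial-time $(\log n)^{O(1)}$-approximations or none has. No logical definability is assumed.

## 1 Introduction

The distance from a graph $G$ to a class $\mathcal H$ is usually measured through *modulators*, that is, sets $X$ with $G-X\in\mathcal H$. The problem **Vertex Deletion to $\mathcal H$** asks for a smallest modulator, whose size is $\mathbf{mod}_{\mathcal H}(G)$.

Two finer measures look at how the modulator sits inside the graph. In the graph $\mathrm{torso}(X)$, two vertices of $X$ are adjacent if some path of $G$ joins them and has no internal vertex in $X$. The least treedepth of the torso of a modulator is the *elimination distance* $\mathbf{ed}_{\mathcal H}(G)$ of Bulian and Dawar [6]. The least treewidth is the *$\mathcal H$-treewidth* $\mathbf{tw}_{\mathcal H}(G)$ of Eiben et al. [10]. Following [1], we call the corresponding problems **Elimination Distance to $\mathcal H$** and **Treewidth Decomposition to $\mathcal H$**. A solution consists of a modulator together with an elimination forest, respectively a tree decomposition, of its torso.

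Throughout, $\mathcal H$ is hereditary, is closed under disjoint union, and contains the empty graph. For an $n$-vertex graph $G\notin\mathcal H$ we write
$$m=\mathbf{mod}_{\mathcal H}(G),\qquad d=\mathbf{ed}_{\mathcal H}(G),\qquad k=\mathbf{tw}_{\mathcal H}(G)+1 .$$
Then $1\le k\le d\le m$, and both gaps can be arbitrarily large.

**State of the art for exact algorithms.** Agrawal et al. [1] showed that, if $\mathcal H$ is also CMSO-definable, an FPT algorithm for any one of the three problems gives non-uniform FPT algorithms for the other two. Their proof passes through unbreakable graphs and gives no explicit dependence on the parameter.

**State of the art for approximation.** Jansen, de Kroon and Włodarczyk [14] turn a constant-factor approximation for deletion into a decomposition of width $O(k^5)$, in time $2^{k^{O(1)}}n^{O(1)}$. For particular classes, such as bipartite graphs, they also reach polynomial time, with ratios polynomial in the optimum. In later work [15] they use an *exact* deletion oracle. It gives a 5-approximation for $\mathbf{tw}_{\mathcal H}$ with overhead $8^kn^{O(1)}$, and a forest of depth $O(d^3\log^{3/2}d)$ with polynomial overhead. By comparison, ordinary treewidth has a polynomial-time $O(\sqrt{\log k})$-approximation [11].

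### 1.1 Our Motivation

The equivalence in [1] relates the running times of three problems whose optimal solutions may look very different. It is also confined to running times that may grow arbitrarily with the parameter. This suggests two questions.

> **Question 1:** Do the three objectives conflict, or can one modulator be good for all of them?
>
> **Question 2:** Are deleting, eliminating and decomposing also equivalent for polynomial-time approximation, without any definability assumption?

### 1.2 Answering Question 1: One Modulator for All Three Measures

**Theorem 1.** *For every $G\notin\mathcal H$ and $0<\varepsilon\le1$ there is a modulator $X$ such that*
$$|X|\le(1+\varepsilon)\,m,\qquad \mathbf{td}(\mathrm{torso}(X))\le 60\,d/\varepsilon,\qquad \mathbf{tw}(\mathrm{torso}(X))+1\le 216\,k/\varepsilon .$$

The factor $1/\varepsilon$ is necessary. Let $\mathcal H$ be the edgeless graphs. Let $G$ be a tree whose root has $r$ children, each with two leaf children. Then $m=r$ and $k\le d\le2$. For $\varepsilon<1/r$, the only modulator that is small enough consists of the $r$ children, and its torso is $K_r$.

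### 1.3 Answering Question 2: Equivalence in Polynomial Time

Let $g$ be nondecreasing with $g(0)=0$; it may depend on $n$. A *$g$-oracle* returns, for each induced subgraph $G'$ of $G$, a modulator of size at most $g(\mathbf{mod}_{\mathcal H}(G'))$. In particular, it decides whether $G'\in\mathcal H$. Our algorithms may be randomized, and their guarantees hold with high probability.

**Theorem 2.** *There are a constant $c$ and a polynomial-time algorithm, both independent of $\mathcal H$, with the following property. The algorithm is given $G\notin\mathcal H$, a number $0<\varepsilon\le1$ and a $g$-oracle. Let $w\ge2$ be any integer with $g(ck\sqrt{\log w})<w$. The algorithm outputs*

1. *a modulator $X$ with $|X|\le(1+\varepsilon)\,g(m)$;*
2. *a tree decomposition of $\mathrm{torso}(X)$ with bags of size $O(w/\varepsilon)$;*
3. *an elimination forest of $\mathrm{torso}(X)$ of depth $O(w\min\{d,\log 2n\}/\varepsilon)$.*

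*Given also a $\tau$-approximation for ordinary treedepth, it achieves depth $O(\tau(d\log^2w+w\log w)/\varepsilon)$ in item 3. For this it makes one call, on a graph of treedepth $O(d\log^2w+w\log w)$.*

An $\alpha$-approximation for deletion allows $w=O(\alpha k\sqrt{\log(2\alpha k)})$. For constant $\alpha$, this matches the ratio of [11] for ordinary treewidth. Adding a reduction in the opposite direction gives the equivalence. Ratios for decompositions refer to the size of the largest bag.

**Theorem 3.** *Suppose that $\mathcal H$ is recognizable in polynomial time. For polynomial-time algorithms, the following hold.*

1. *If one of the three problems has an approximation of ratio $(\log n)^{O(1)}$, then all three do. The same is true for ratio $O(\mathrm{OPT}^{O(1)})$.*
2. *Treewidth Decomposition to $\mathcal H$ has an approximation of ratio polylogarithmic in $\mathrm{OPT}$ if and only if Vertex Deletion to $\mathcal H$ has one.*
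3. *Unless $\mathcal H$ contains all graphs, Elimination Distance to $\mathcal H$ has an approximation of ratio polylogarithmic in $\mathrm{OPT}$ if and only if both Vertex Deletion to $\mathcal H$ and Treedepth have one.*

**Implications and scope.** To our knowledge, Theorem 2 gives the first polynomial-time polylogarithmic approximations of $\mathbf{tw}_{\mathcal H}$ and $\mathbf{ed}_{\mathcal H}$ for bipartite, chordal and interval graphs (Section 6).

Our results are approximate. They do not subsume the exact equivalence of [1], and they do not settle its conjecture on computing $\mathbf{ed}_{\mathcal H}$ parameterized by $\mathbf{tw}_{\mathcal H}$. Item 3 of Theorem 3 is a reduction to treedepth, and we give no new approximation for treedepth itself. Ratios available for that problem include $O(\log n)$ [4] and $O(\mathbf{tw}\log^{3/2}\mathbf{tw})$ [9].

## 2 Preliminaries

### 2.1 Generic Notations

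Logarithms are binary. We identify a component with its vertex set. We write $N(C)$ for the set of vertices outside $C$ with a neighbor in $C$, and $N[C]=C\cup N(C)$. A *separation* is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. The depth of an elimination forest counts vertices.

We use the standard recursive description of $\mathbf{ed}_{\mathcal H}$ [1, 6]. It is $0$ on $\mathcal H$, it is the maximum over the components of a disconnected graph, and it is $1+\min_y\mathbf{ed}_{\mathcal H}(G-y)$ for connected $G\notin\mathcal H$. All three parameters are monotone under taking induced subgraphs.

### 2.2 Graph Classes and Decompositions

The following exchange argument also appears in [1, 14, 15].

**Observation 2.1.** *If $X$ is a modulator and $G[C]\in\mathcal H$, then $(X\setminus C)\cup N(C)$ is a modulator. Hence a minimum modulator has at most $|N(C)|$ vertices in $C$.*

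Indeed, the remaining graph is the disjoint union of $G[C]$ and an induced subgraph of $G-X$.

The components of $G-X$ are the *base components* of $X$. Let $(T,\chi)$ be a tree decomposition of $\mathrm{torso}(X)$. For each base component $D$, the set $N(D)$ is a clique of the torso, so we may fix a node $t_D$ with $N(D)\subseteq\chi(t_D)$. Put $T_v=\{t_D\}$ for $v\in D$, and $T_v=\{t:v\in\chi(t)\}$ for $v\in X$. Adjacent vertices of $G$ then have intersecting subtrees. For a node set $K$, let $\chi(K)$ be the union of its bags.

**Observation 2.2.**

(a) *A connected set that avoids $\chi(K)$ either lies in a base component, or has all its subtrees $T_v$ inside one component of $T-K$.*

(b) *For every $W\subseteq V(G)$ there is a node $u$ such that each component of $G-\chi(u)$ lies in a base component or contains at most $|W|/2$ vertices of $W$.*

(c) *If a graph $Q$ has a tree decomposition with bags of size at most $b$, and $\emptyset\ne W\subseteq V(Q)$, then $\mathbf{td}(Q)\le b(\log|W|+1)+\mathbf{td}(Q-W)$.*

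*Proof.* For (a), suppose that $T_v$ meets $K$ for some vertex $v$ of the set. Then $v$ lies in a base component $D$ with $N(D)\subseteq\chi(K)$, so the set lies in $D$. Otherwise the union of the subtrees is connected and avoids $K$. For (b), place each $v\in W$ on a node of $T_v$ and take a weighted centroid. For (c), remove centroid bags recursively until no vertex of $W$ remains. ∎

### 2.3 Hierarchies

A *hierarchy* on a connected set $D$ is a rooted tree of connected sets, called *pieces*, with root $D$. Each piece is either *final* or *split*. A final piece has no children. A split piece $P$ has a nonempty *separator* $S(P)\subseteq P$, and its children are the components of $G[P]-S(P)$.

The *cost* $\mathrm{cost}(P)$ is the total size of the separators of the proper ancestors of $P$. The *depth* of the hierarchy is the maximum of $\mathrm{cost}(P)+|S(P)|$ over split pieces, or $0$ if there are none. Its *height* is the largest number of split pieces on a path from the root.

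An *$\mathcal H$-hierarchy* of $G$ consists of a hierarchy on each component of $G$, with every final piece inducing a graph in $\mathcal H$. By the recursive description of $\mathbf{ed}_{\mathcal H}$, there is one of depth $d$ whose separators are single vertices.

In a hierarchy on $D$, every neighbor of a piece lies in $N(D)$ or in the separator of a proper ancestor. This gives the next observation.

**Observation 2.3.**

(a) *The separators of an $\mathcal H$-hierarchy form a modulator $X$, whose base components are the final pieces. The graph $\mathrm{torso}(X)$ has an elimination forest of the same depth as the hierarchy. It also has a tree decomposition with bags $N(P)\cup S(P)$, where $P$ ranges over the split pieces.*

(b) *Let $X$ be a modulator whose torso has a decomposition with bags of size at most $b$ and a forest of depth $p$. Choose a hierarchy of depth at most $e$ on every base component, and add all separators to $X$ to obtain $X'$. Then $\mathrm{torso}(X')$ has a decomposition with bags of size at most $b+e$ and a forest of depth at most $p+e$. Moreover, $\mathbf{td}(\mathrm{torso}(X')-X)\le e$.*

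### 2.4 Sparse Vertex Cuts

For a set $W$ of $s\ge 2$ terminals, Feige, Hajiaghayi and Lee [11] approximate the minimum of $|A\cap B|/(|W\cap A|\,|W\cap B|)$ over all separations within a factor $O(\sqrt{\log s})$, in polynomial time. The larger factor of the denominator always lies between $s/2$ and $s$. Their result therefore has the following form.

**Proposition 2.4** ([11]). *There is a constant $c_0\ge1$ such that, given $G$ and $W$ with $|W|=s\ge2$, in polynomial time one can either*

- *find a separation with $|A\cap B|<\min\{|W\cap A|,|W\cap B|\}$, or*
- *conclude that every separation satisfies $\min\{|W\cap A|,|W\cap B|\}\le c_0\sqrt{\log s}\,|A\cap B|$.*

## 3 Structural Results

In this section we prove Theorem 1. A modulator whose torso has small treewidth can have needlessly large treedepth for two reasons. It may place many vertices in a region that already belongs to $\mathcal H$. It may also leave a poorly connected base component, whose neighborhood becomes a clique of the torso. We remove these defects in Sections 3.1 and 3.2, and show in Section 3.3 that this suffices. Section 3.4 then reduces the size.

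### 3.1 Modulators with Few Vertices in Every $\mathcal H$-Region

**Lemma 3.1.** *Every minimum modulator $X_0$ is contained in a set $X_1$ such that $\mathrm{torso}(X_1)$ has a tree decomposition with bags of size at most $6k$, and*
$$|X_1\cap C|\le4|N(C)|\quad\text{whenever } G[C]\in\mathcal H .$$

The idea is to scan an optimal decomposition from the leaves upwards. We select new vertices only when doing so lets us forget twice as many old ones.

*Proof.* Take a modulator whose torso has a decomposition with bags of size at most $k$. For each of its base components $D$, attach a leaf with bag $N[D]$ to $t_D$. The result is a tree decomposition of $G$. Root it at an original node, and duplicate original nodes until every node has at most two children.

A vertex is *owned* by the topmost node whose bag contains it. Let $V_t$ be the set of vertices owned by $t$ or a descendant of $t$. Then $|N(V_t)|\le k$, and $N[V_t]\cap V_{t'}=\emptyset$ for incomparable $t,t'$. Every node owns at most $k$ vertices of $X_0$; for the attached leaves this is Observation 2.1.

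*Construction.* We define sets $R_t$ and $L_t$ bottom-up. At a node $t$, let $O_t$ be the union of the sets $R_s$ over the proper descendants $s$ of $t$, and let $G_t=G-O_t$. Let $I_t$ consist of the vertices of $X_0$ owned by $t$, together with $L_s$ for each child $s$. Choose $R_t\subseteq V_t\setminus O_t$ to minimize
$$f_t(R)=|I_t\setminus R|+2\,|N_{G_t}(R)\setminus I_t| .$$
At the root we choose all remaining vertices, which has value $0$. Put
$$S_t=N_{G_t}(R_t)\setminus I_t,\qquad B_t=I_t\cup S_t,\qquad L_t=B_t\setminus R_t .$$
Finally, let $X_1=\bigcup_tB_t=X_0\cup\bigcup_tS_t$.

The sets $R_t$ partition $V(G)$, and by induction $B_t\subseteq N[V_t]\setminus O_t$. For the candidate $R=V_t\setminus O_t$, the two sets counted by $f_t$ are disjoint subsets of $N(V_t)$. Thus $f_t(R_t)\le2k$. It follows that $|L_t|\le2k$ and $|S_t|\le k$, and hence $|I_t|\le5k$ and $|B_t|\le6k$.

*The bags $B_t$ form a tree decomposition of the torso.* Let $v\in R_r$ and $v\in B_t$. Since $v\in N[V_t]\setminus O_t$, the node $r$ is $t$ or an ancestor of $t$. If $r\ne t$, then $v\in L_t$, so $v$ also lies in the bag of the parent of $t$. The bags containing a vertex of $X_1\cap R_r$ therefore form a subtree with top node $r$.

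Consider an edge $uv$ with $u\in R_t$, $v\in R_r$ and $t\ne r$. The two nodes are comparable, say with $r$ the ancestor. Then $v\in N_{G_t}(R_t)\subseteq B_t$. So the higher end of any edge between two different parts lies in $X_1$, and in the bag of the lower part. Consequently every edge of $G[X_1]$ is covered by a bag, and every component of $G-X_1$ lies in a single $R_t$ and has its neighborhood in $B_t$. This covers all torso edges.

*Counting.* Let $G[C]\in\mathcal H$, and compare $R_t$ with $R'=R_t\setminus N[C]$. No vertex of $C$ has a neighbor in $R'$, so
$$N_{G_t}(R')\setminus I_t\subseteq(S_t\setminus C)\cup\big((R_t\cap N(C))\setminus I_t\big).$$
Also $|I_t\setminus R'|=|I_t\setminus R_t|+|I_t\cap R_t\cap N[C]|$. The inequality $f_t(R_t)\le f_t(R')$ now gives
$$2|S_t\cap C|\le|I_t\cap R_t\cap C|+2|R_t\cap N(C)| .$$
Summing over the disjoint sets $R_t$, we get
$$2\big(|X_1\cap C|-|X_0\cap C|\big)\le|X_1\cap C|+2|N(C)| .$$
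Hence $|X_1\cap C|\le2|X_0\cap C|+2|N(C)|\le4|N(C)|$, by Observation 2.1. ∎

### 3.2 Linked Base Components

The next definition says that the clique on $N(D)$ reflects real connectivity inside $D$. It is related to the well-linked decompositions used for vertex sparsifiers [8]. Here, however, the paths may not pass through $N(D)$, because those vertices can be shared by many base components.

**Definition 3.2.** A connected set $D$ is *$\rho$-linked* if one can assign a set $M_D(\sigma)\subseteq N(D)$ to every sequence $\sigma$ of vertices of $D$ so that:

1. extending $\sigma$ never removes a vertex from $M_D(\sigma)$;
2. $|M_D(\sigma)|\le\rho|\sigma|$;
3. any two vertices of $N(D)\setminus M_D(\sigma)$ are joined by a path whose interior lies in $D\setminus\sigma$.

Call a hierarchy on $D$ *affordable* if its depth is at most $|N(D)|$ and every final piece $P$ satisfies $\mathrm{cost}(P)+|N(P)|\le|N(D)|$. It is *nontrivial* if $D$ is split. Replacing a final piece $P$ by an affordable hierarchy on $P$ preserves affordability.

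For $P\subseteq D$, write $\mathrm{miss}(P)=N(D)\setminus N(P)$. Every piece satisfies $|N(P)|\le|N(D)|-|\mathrm{miss}(P)|+\mathrm{cost}(P)$. So the condition on a final piece holds whenever
$$|\mathrm{miss}(P)|\ge2\,\mathrm{cost}(P).\tag{1}$$

**Lemma 3.3.** *Every connected set $D$ has an affordable hierarchy whose final pieces are $2$-linked.*

*Proof.* By repeated replacement, it suffices to show that $D$ is $2$-linked or has a nontrivial affordable hierarchy. Let $b=|N(D)|$. For connected $P\subseteq D$ and $i\ge0$, recursively call the pair $(P,i)$ *winning* if

- $i\ge1$ and $|\mathrm{miss}(P)|\ge2i$; or
- $i<b$ and there is $v\in P$ such that $(P',i+1)$ is winning for every component $P'$ of $G[P]-v$.

If $(D,0)$ is winning, unfolding the definition gives a nontrivial hierarchy of depth at most $b$ whose final pieces satisfy (1).

Suppose that $(D,0)$ is not winning. We read $\sigma$ and maintain a non-winning pair $(P,i)$, starting from $(D,0)$. The set $P$ avoids the vertices read so far, and $i$ is at most their number. We set $M_D(\sigma)=\mathrm{miss}(P)$, which has size at most $2i$. The next vertex $v$ is handled as follows.

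- If $v\notin P$, keep the pair.
- If $v\in P$ and $i<b$, some component $P'$ of $G[P]-v$ makes $(P',i+1)$ non-winning. Move to that pair.
- If $v\in P$ and $i\ge b$, set $M_D=N(D)$ from now on. This is allowed because $b\le|\sigma|$.

Since $P$ only shrinks, $M_D$ only grows. Any two vertices of $N(D)\setminus M_D(\sigma)$ are joined through $P$. ∎

### 3.3 Simulating an Optimal Elimination

**Lemma 3.4.** *Let $X$ be a modulator whose base components are all $\rho$-linked, where $\rho\ge1$, and let $Q=\mathrm{torso}(X)$. Let $L\ge0$ be such that $\mathbf{td}(Q[X\cap C])\le L$ for every connected $C$ with $G[C]\in\mathcal H$ and $|N(C)|\le d$. Then $\mathbf{td}(Q)\le\rho d+L$.*

*Proof.* For a sequence $\sigma$ of vertices of $G$, let $\sigma|_D$ be its subsequence in the base component $D$. Put
$$M(\sigma)=(\sigma\cap X)\cup\bigcup_DM_D(\sigma|_D).$$
This set grows with $\sigma$ and has size at most $\rho|\sigma|$. By Definition 3.2, two vertices adjacent in $Q-M(\sigma)$ lie in the same component of $G-\sigma$.

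Take an $\mathcal H$-hierarchy of depth $d$ with single-vertex separators. For a piece $P$, let $\sigma_P$ list the separators of its proper ancestors from the root down. Then $P$ is a component of $G-\sigma_P$. We prove by bottom-up induction that
$$\mathbf{td}\big(Q[(X\cap P)\setminus M(\sigma_P)]\big)\le\rho d-|M(\sigma_P)|+L .$$

For a final piece, this follows from the hypothesis and $|M(\sigma_P)|\le\rho d$. For a split piece, let $\sigma'$ extend $\sigma_P$ by the vertex of $S(P)$. Eliminate the vertices of $M(\sigma')\setminus M(\sigma_P)$ first. Each remaining component lies within one child of $P$, so by induction it has treedepth at most $\rho d-|M(\sigma')|+L$. This bound is nonnegative, and adding $|M(\sigma')|-|M(\sigma_P)|$ to it proves the claim.

Applying the claim to the components of $G$ proves the lemma. ∎

### 3.4 Reducing the Size

Dropping vertices from a modulator creates new torso edges, which can spoil the decomposition or the forest. We therefore start from a small modulator and repair the two structures in turn. Each repair may cause further ones, but their total cost is a small fraction of the final set. The marking on the tree adapts the closure under lowest common ancestors used in [13].

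**Lemma 3.5.** *Let $X_0\subseteq Z$ be modulators and $0<\varepsilon\le1$. Suppose that we are given a decomposition of $\mathrm{torso}(Z)$ with bags of size at most $b$, and an elimination forest of it of depth at most $p$. In polynomial time we can find a set $X$ with $X_0\subseteq X\subseteq Z$ and $|X|\le(1+\varepsilon)|X_0|$, together with a decomposition of $\mathrm{torso}(X)$ with bags of size at most $18b/\varepsilon$ and a forest of depth at most $5p/\varepsilon$.*

*Proof.* The torso of a set $X\subseteq Z$ is the same in $G$ and in $Q=\mathrm{torso}(Z)$, so we work in $Q$. Let $(T,\chi)$ and $F$ be the given decomposition and forest. Assign each vertex to one node whose bag contains it. Put $q=16b/\varepsilon$ and $q'=4p/\varepsilon$.

We maintain a set $K$ of nodes of $T$ and an ancestor-closed set $U$ of vertices of $F$, both initially empty. The current set is $X=X_0\cup\chi(K)\cup U$. The *weight* of a component of $T-K$ is the number of vertices of $X$ assigned to it. Apply the following rules until neither is applicable.

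**Rule 1.** If a tree of $F-U$ contains more than $q'$ vertices of $X$, add its root to $U$.

**Rule 2.** If a component $R$ of $T-K$ has weight more than $q$, add a weighted centroid $u$ of $R$ to $K$. If $R$ was adjacent to two nodes $s,t\in K$, also add the median of $s,t,u$.

Because of the median, every component of $T-K$ remains adjacent to at most two nodes of $K$.

*Size.* Let $X$ be the final set. The vertices of $U$ with no child in $U$ have disjoint subtrees in $F$, each containing more than $q'$ vertices of $X$. Thus $|U|\le p|X|/q'=\varepsilon|X|/4$.

To bound $|K|$, consider the potential $\sum_R\max\{0,\mathrm{weight}(R)-q/2\}$, summed over the components of $T-K$. Adding a vertex to $X$ raises it by at most one, and subdividing a component never raises it. Suppose that a component of weight $\omega>q$ is cut into parts of weight at most $\omega/2$. Their total contribution is at most $\omega-q$, whether none, one or several of them exceed $q/2$. So the potential drops by at least $q/2$. Rule 2 is therefore applied at most $2|X|/q$ times, and $|\chi(K)|\le4b|X|/q=\varepsilon|X|/4$.

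Altogether $|X|\le|X_0|+\varepsilon|X|/2$, which gives $|X|\le(1+\varepsilon)|X_0|$.

*Decomposition.* Contract every component $R$ of $T-K$ to one node with bag $X\cap\chi(R)$. Each vertex of this bag is assigned to $R$ or lies in the bag of an adjacent node of $K$. The bag thus has size at most $q+2b\le18b/\varepsilon$. Every component of $Q-X$ avoids $\chi(K)$, so it occurs only in the bags of a single $R$, and its neighbors lie in $X\cap\chi(R)$. Hence all torso edges are covered.

*Forest.* Keep $F[U]$, and replace each tree of $F-U$ by a path on its vertices from $X$. Every component of $Q-X$ lies in one such tree, and its neighbors lie in that tree or above it. The result is an elimination forest of the torso, of depth at most $p+q'\le5p/\varepsilon$. ∎

### 3.5 Proof of Theorem 1

Take a minimum modulator $X_0$ and the set $X_1$ of Lemma 3.1. Every base component of $X_1$ has at most $6k$ neighbors. Apply Lemma 3.3 to each of them, and add all separators to $X_1$ to obtain $Z$. Let $Q=\mathrm{torso}(Z)$.

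By Observation 2.3(b), $Q$ has a decomposition with bags of size at most $12k$, and $\mathbf{td}(Q-X_1)\le6k$. If $G[C]\in\mathcal H$ and $|N(C)|\le d$, then
$$\mathbf{td}(Q[Z\cap C])\le|X_1\cap C|+6k\le10d .$$
Lemma 3.4 with $\rho=2$ gives $\mathbf{td}(Q)\le12d$. Now apply Lemma 3.5 with $b=12k$ and $p=12d$. ∎

## 4 Computing the Modulator in Polynomial Time

In this section we prove Theorem 2. Lemmas 3.4 and 3.5 can be reused as they stand. The other steps of Section 3 relied on optimal solutions and exhaustive search, and we replace them by the following three lemmas. Set $c=3c_0$, with $c_0$ from Proposition 2.4, and let $w$ be as in Theorem 2.

**Lemma 4.1.** *With a $g$-oracle, we can compute in polynomial time a modulator and a decomposition of its torso with bags of size at most $2w$.*

**Lemma 4.2.** *Suppose that we are given a modulator, a decomposition of its torso with bags of size at most $b$, and a membership test for $\mathcal H$. In polynomial time we can compute an $\mathcal H$-hierarchy of height at most $d$ in which every split piece $P$ satisfies $G[P]\notin\mathcal H$, $|N(P)|\le2b$ and $|S(P)|\le2b$.*

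**Lemma 4.3.** *Given a connected set $D$ with $|N(D)|\le b$, where $b\ge2$, we can compute in polynomial time an affordable hierarchy on $D$ whose final pieces are $O(\log^2b)$-linked.*

We first derive the theorem from these lemmas.

*Proof of Theorem 2.* Apply Lemma 4.1, and then Lemma 4.2 with $b=2w$. Let $X_1$ be the modulator of the resulting hierarchy. By Observation 2.3(a), its torso has a decomposition with bags of size at most $8w$ and a forest of depth at most $4wd$.

Let $G[C]\in\mathcal H$ and $|N(C)|\le d$. A split piece that meets $C$ is connected and is not contained in $C$, so it contains a vertex of $N(C)$. Every vertex lies in at most $d$ split pieces. Therefore
$$|X_1\cap C|\le4wd^2.\tag{2}$$

Call the oracle on $G$ to obtain a modulator $X_0$ of size at most $g(m)$. For each base component $D$ of $X_1$ with $|X_0\cap D|>|N(D)|$, replace $X_0\cap D$ by $N(D)$, as in Observation 2.1. This adds only vertices of $X_1$. Afterwards $|X_0\cap D|\le8w$ for every $D$.

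Split each $D$ by $X_0\cap D$, if this set is nonempty. The resulting pieces have at most $16w$ neighbors, and we apply Lemma 4.3 to each of them. This gives a hierarchy of depth at most $24w$ on every $D$. Add its separators to $X_1$ to obtain a modulator $Z\supseteq X_0$, and let $Q=\mathrm{torso}(Z)$.

By Observation 2.3(b), we have a decomposition of $Q$ with bags of size at most $32w$ and a forest of depth at most $4wd+24w$. Also $\mathbf{td}(Q-X_1)\le24w$. For $C$ as above, (2) and Observation 2.2(c) give
$$\mathbf{td}(Q[Z\cap C])\le32w\big(\log(4wd^2)+1\big)+24w=O(w\log w+d),$$
where we used $w\log d\le w\log w+d$. The base components of $Z$ are $O(\log^2w)$-linked, so Lemma 3.4 yields
$$\mathbf{td}(Q)=O(d\log^2w+w\log w).$$

If a treedepth algorithm is supplied, run it on $Q$ and keep the shallower of the two forests. Then apply Lemma 3.5 to $X_0\subseteq Z$. This gives all the claimed bounds except depth $O(w\log(2n)/\varepsilon)$. A forest of that depth is obtained from the final decomposition by the centroid recursion of Observation 2.2(c). We return the shallowest forest found. ∎

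### 4.1 Proof of Lemma 4.1

We use the recursion of Robertson and Seymour [18] with the win/win strategy of Jansen, de Kroon and Włodarczyk [15]: keep a modulator, and shrink it whenever the recursion gets stuck. Their algorithm enumerates partitions of the current boundary. We show that one approximate cut computation and one call to an approximate oracle are enough.

Try the values $s=2,3,\dots$ in order. For each, start with the modulator $X=V(G)$ and build a hierarchy from the top. Pieces disjoint from $X$ are final. Every other piece $P$ will satisfy $|N(P)|\le s$. To split such a piece, let $W=N(P)$ and use the first case that applies.

**Case 1: $|W|<s$.** Let $S(P)$ be a single vertex of $X\cap P$.

**Case 2: a set $Y$ with $|Y|<s$ meets all $W$–$X$ paths of $G$.** Let $S(P)=Y\cap P$. Every component of $G[P]-S(P)$ that meets $X$ has its neighborhood inside $Y$.

**Case 3: Proposition 2.4 returns a separation $(A,B)$ for $W$.** Let $S(P)=P\cap A\cap B$. A component of $G[P]-S(P)$ lies on one side, say in $A\setminus B$. Its neighborhood then lies in $(W\setminus B)\cup(A\cap B)$, which has fewer than $s$ vertices.

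In Cases 2 and 3 the set $S(P)$ is nonempty, since otherwise $P$ itself would have fewer than $s$ neighbors. If the construction finishes, Observation 2.3(a) gives a decomposition with bags of size at most $2s$.

Suppose that no case applies to some piece. Then $|W|=s$, and by Menger's theorem there are $s$ disjoint $W$–$X$ paths. Let $X'\subseteq X$ be the set of their ends, and let $G'=G-(X\setminus X')$. Note that $X'$ is a modulator of $G'$. Write $\beta=c_0\sqrt{\log s}$.

**Claim.** $\mathbf{mod}_{\mathcal H}(G')\le3\beta k$.

*Proof.* Apply Observation 2.2(b) to $W$ and an optimal decomposition. We get a set $Y$ of at most $k$ vertices such that every component of $G-Y$ induces a graph in $\mathcal H$ or contains at most $s/2$ vertices of $W$.

Suppose first that a component $C$ contains more than $s/2$ vertices of $W$. Then $G[C]\in\mathcal H$. Since Case 3 fails, the separation $(N[C],V(G)\setminus C)$ shows that $|W\setminus C|\le\beta k$. At most $k$ of the disjoint paths start in $C$ and leave it, so $|X'\setminus C|\le(\beta+1)k$. Observation 2.1, applied in $G'$, now gives a modulator of size at most $(\beta+2)k\le3\beta k$.

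Otherwise the components can be divided into two groups, each containing at most $2s/3$ vertices of $W$. Adding $Y$ to both groups gives a separation with at least $s/3$ vertices of $W$ on each side. Since Case 3 fails, $s/3\le\beta k$. So $X'$ itself has size at most $3\beta k$. ∎

Call the oracle on $G'$. If its answer $X''$ has fewer than $s$ vertices, replace $X$ by the smaller modulator $(X\setminus X')\cup X''$ and restart the construction. Otherwise move on to $s+1$.

There are at most $n$ restarts for each $s$. For $s=w$, the claim and the inequality $g(ck\sqrt{\log w})<w$ guarantee that we never move on. For $s>n$, Case 1 always applies. The algorithm therefore succeeds with some $s\le\min\{w,n+1\}$, and it does not need to know $k$, $g$ or $w$. ∎

### 4.2 Proof of Lemma 4.2

We imitate an optimal elimination, removing a whole bag in place of each vertex. As in Bodlaender's depth reduction for tree decompositions [5], a second bag keeps the boundary of every piece inside two bags. Only polynomially many pieces can then occur.

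Let $(T,\chi)$ be the given decomposition, with one empty bag attached. A *region* is a component of $G-\chi(\{s,t\})$ for some nodes $s,t$, possibly equal. In particular, the components of $G$ are regions. A *move* for a region $P$ is a nonempty set $S=P\cap\chi(\{u,u'\})$ such that every component of $G[P]-S$ is a region or induces a graph in $\mathcal H$.

Put $h(P)=0$ if $G[P]\in\mathcal H$. For any other region, let $h(P)$ be one plus the minimum, over all moves, of the largest value of $h$ on a resulting component. An empty maximum is $0$. All these values can be computed by dynamic programming in order of increasing $|P|$. It suffices to prove that $h(P)\le\mathbf{ed}_{\mathcal H}(G[P])$ for every region, since optimal moves then form the required hierarchy.

We use induction on $|P|$. Let $P$ be a region defined by $s,t$, with $G[P]\notin\mathcal H$. Choose $y\in P$ whose removal decreases $\mathbf{ed}_{\mathcal H}(G[P])$. Pick $u\in T_y$, and let $u'$ be the median of $s,t,u$. Put $K=\{s,t,u,u'\}$ and $S=P\cap\chi(\{u,u'\})$.

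Either $y\in S$, or $y$ lies in a base component $D$ with $N(D)\subseteq\chi(u)$. In the second case, the component of $G[P]-S$ containing $y$ lies in $D$, and so induces a graph in $\mathcal H$. In both cases $S\ne\emptyset$.

Let $P'$ be a component of $G[P]-S$ with $G[P']\notin\mathcal H$. It is a component of $G-\chi(K)$. By Observation 2.2(a), its subtrees lie in one component $T'$ of $T-K$. The set $K$ is closed under medians, so $T'$ is adjacent to at most two nodes $s',t'$ of $K$. The subtree of a neighbor of $P'$ meets both $T'$ and $K$, and hence contains $s'$ or $t'$. Thus $N(P')\subseteq\chi(\{s',t'\})$, and $P'$ is a region.

This shows that $S$ is a move. Moreover $y\notin P'$, so by induction $h(P')\le\mathbf{ed}_{\mathcal H}(G[P'])\le\mathbf{ed}_{\mathcal H}(G[P])-1$. ∎

### 4.3 Proof of Lemma 4.3

As in Lemma 3.3, it suffices either to certify that $D$ is $O(\log^2b)$-linked or to find a nontrivial affordable hierarchy. We then repeat on the final pieces, whose neighborhoods are no larger. There are at most $n$ nontrivial steps. A set with at most one neighbor is trivially linked, so assume $b=|N(D)|\ge2$. Put
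$$J=\lceil\log b\rceil,\qquad\Delta=4J+2,\qquad\lambda_0=(24J+1)\Delta .$$

A *spider* consists of a vertex $v\in D$ and, for every $x\in N(D)$, a path $\Pi_x$ in $G[D]$ from a neighbor of $x$ to $v$. Its *load* on a vertex is the number of these paths that contain the vertex. Let $\lambda$ be the minimum, over probability distributions on spiders, of the largest expected load on a vertex.

Given lengths $\ell:D\to\mathbb R_{\ge0}$, the length of a path is the total length of its vertices. Let $\mathrm{dist}_x(v)$ be the least length of a path in $G[D]$ from a neighbor of $x$ to $v$. By the minimax theorem,
$$\lambda=\max_{\ell:\ \ell(D)=1}\ \min_{v\in D}\sum_{x\in N(D)}\mathrm{dist}_x(v).$$
The right side is a linear program of polynomial size, using the usual shortest-path constraints. So we can compute $\lambda$ and an optimal $\ell$.

**Case 1: $\lambda\le\lambda_0$.** Fix an optimal distribution. Let $M_D(\sigma)$ consist of those $x$ for which $\Pi_x$ meets $\sigma$ with probability at least $1/2$. This set grows with $\sigma$ and has size at most $2\lambda_0|\sigma|$. For $x,x'$ outside it, with positive probability both $\Pi_x$ and $\Pi_{x'}$ avoid $\sigma$, and these paths share an end. Hence $D$ is $2\lambda_0$-linked.

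**Case 2: $\lambda>\lambda_0$.** We cut $D$ at successively finer scales, using the region growing method of Leighton and Rao [17].

**Claim.** *For $1\le j\le J$ we can find $S_j\subseteq D$ with $|S_j|\le3\cdot2^j$ such that any two vertices in one component of $G[D]-S_j$ are joined in $G[D]$ by a path of length at most $\Delta2^{-j}$.*

*Proof.* Let $\delta=2^{-j}$. First move all vertices of length more than $\delta$ into $S_j$; there are at most $2^j$ of them. While vertices remain, choose one, and let $a(u)$ be the least length of a path from it to $u$ in the remaining graph. Let $B_i=\{u:a(u)\le i\delta\}$.

If $B_2$ is a whole component, discard it. Otherwise $B_2$ contains a path of length more than $\delta$, so $\ell(B_2)>\delta$. Since $\ell(D)=1$, some $i\in\{2,4,\dots,2j\}$ satisfies $\ell(B_{i+2})\le2\ell(B_i)$.

For $r\in[i\delta,(i+1)\delta]$, each neighbor $u$ of the ball $\{a\le r\}$ lies in $B_{i+2}$ and satisfies $a(u)-\ell(u)\le r<a(u)$. By averaging over $r$, one such ball has at most $\ell(B_{i+2})/\delta\le2\ell(B_i)/\delta$ neighbors. Move these neighbors into $S_j$ and discard the ball, which contains $B_i$.

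The discarded balls are disjoint, so these steps add at most $2\cdot2^j$ vertices in total. Two vertices of one ball are joined by a path of length at most $2(2j+1)\delta\le\Delta2^{-j}$. ∎

Let $n_j(v)$ be the number of $x\in N(D)$ with $\mathrm{dist}_x(v)>\Delta2^{-j}$. All distances are at most $1$, so every $v\in D$ satisfies
$$\lambda_0<\sum_x\mathrm{dist}_x(v)\le b\Delta2^{-J}+\sum_{j=1}^Jn_j(v)\,\Delta2^{1-j}.$$
By the choice of $\lambda_0$, there is an index $j(v)\le J$ with $n_{j(v)}(v)\ge12\cdot2^{j(v)}$.

We build the hierarchy in stages $j=1,\dots,J$, starting with $D$ active. In stage $j$, split every active piece $P$ by $S_j\cap P$, leaving it unchanged if this set is empty. A resulting piece $P'$ becomes final if $|\mathrm{miss}(P')|\ge12\cdot2^j$, and is active otherwise.

By the claim, a piece resulting from stage $j$ that contains $v$ misses all the vertices counted by $n_j(v)$. So $v$ lies in no active piece after stage $j(v)$, and no piece is active at the end.

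The separators on a root path up to stage $j$ have total size at most $6\cdot2^j$. Hence every final piece satisfies (1). A piece split in stage $j$ contains a vertex $v$ with $j(v)\ge j$, which forces $b\ge12\cdot2^j$. Hence the depth is at most $b$. Finally, the hierarchy is nontrivial because $\mathrm{miss}(D)=\emptyset$. ∎

## 5 Approximation Equivalences Among Deletion, Decomposition and Elimination

Theorem 2 reduces decomposition and elimination to deletion. The next two lemmas supply the reverse directions needed for Theorem 3. The first uses divide and conquer in the spirit of [12].

**Lemma 5.1.** *Let $\mathcal H$ be recognizable in polynomial time, and let $\gamma\ge1$. Suppose that for every induced subgraph $G'\notin\mathcal H$ of $G$ we can compute in polynomial time a modulator and a decomposition of its torso with bags of size at most $\gamma\,\mathbf{mod}_{\mathcal H}(G')$. Then we can compute a modulator of $G$ of size $O(\gamma m\log(2\gamma m))$ in polynomial time.*

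*Proof.* Given a modulator $X$, build an $\mathcal H$-hierarchy as follows. Pieces inducing a graph in $\mathcal H$ are final. For any other piece $P$, decompose $G[P]$, and let $S(P)$ be the bag given by Observation 2.2(b) for $W=X\cap P$. This bag is nonempty, because $G[P]\notin\mathcal H$ and $X\cap P\ne\emptyset$.

Each child of $P$ is final or contains at most half of $X\cap P$. So the height is at most $\log|X|+1$. The pieces on one level are disjoint, so their values of $\mathbf{mod}_{\mathcal H}$ sum to at most $m$. The separators therefore form a modulator of size at most $\gamma m(\log|X|+1)$.

Start with $X=V(G)$ and repeat for as long as the size decreases. At the end $|X|\le\gamma m(\log|X|+1)$, which gives the stated bound. ∎

**Lemma 5.2.** *If $\mathcal H$ does not contain all graphs, then Treewidth and Treedepth reduce to Treewidth Decomposition to $\mathcal H$ and Elimination Distance to $\mathcal H$, respectively. The reductions preserve the optimum and the approximation ratio.*

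*Proof.* Fix a smallest graph $F\notin\mathcal H$. It is connected, since $\mathcal H$ is union-closed. Given a graph $G_0$, form $G$ by identifying each $v\in V(G_0)$ with one vertex of a private copy $F_v$ of $F$. Then $V(G_0)$ is a modulator of $G$ with torso $G_0$.

Conversely, every modulator $Y$ meets every $F_v$. The sets $Y\cap V(F_v)$ are disjoint and connected in $\mathrm{torso}(Y)$, and the sets of adjacent vertices of $G_0$ are joined by a torso edge. They form a minor model of $G_0$. Contracting this model turns a decomposition or forest of the torso into one of $G_0$, with no increase in width or depth. ∎

*Proof of Theorem 3.* We may assume that all ratios are nondecreasing functions. Suppose that deletion has an approximation algorithm, and apply Theorem 2 with $\varepsilon=1$.

- Ratio $(\log n)^{O(1)}$ allows $w=k(\log n)^{O(1)}$. The forest of depth $O(w\log 2n)$ has ratio $(\log n)^{O(1)}$, since $k\le d$.
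- A ratio polynomial in $\mathrm{OPT}$ allows $w$ polynomial in $k$. The depth $O(wd)$ is then polynomial in $d$.
- A ratio polylogarithmic in $\mathrm{OPT}$ allows $w=O(k(\log 2k)^{O(1)})$. If Treedepth also has such a ratio, the last part of Theorem 2 gives depth $O(d(\log 2d)^{O(1)})$.

In each case the decomposition, with bags of size $O(w)$, has a ratio of the required type.

For the converse, note that a forest of depth $p$ yields a decomposition with bags of size at most $p$. On every induced subgraph $G'\notin\mathcal H$, both optima are at most $\mathbf{mod}_{\mathcal H}(G')\le m$. So an approximation for either problem satisfies the hypothesis of Lemma 5.1, with $\gamma$ equal to its ratio evaluated at $n$ or at $m$. The resulting ratio $O(\gamma\log(2\gamma m))$ for deletion is of the same type. The remaining implication, from Elimination Distance to Treedepth, is Lemma 5.2. ∎

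## 6 Applications of Theorem 2

Substituting known deletion algorithms into Theorem 2 gives the following polynomial-time ratios. In the first row, the deletion algorithm removes a maximal packing of forbidden subgraphs.

| Class $\mathcal H$ | Ratio for deletion | Ratio for $k=\mathbf{tw}_{\mathcal H}+1$ |
|---|---|---|
| Finitely many connected forbidden induced subgraphs | $O(1)$ | $O(\sqrt{\log 2k})$ |
| Interval | $8$ [7] | $O(\sqrt{\log 2k})$ |
| Bipartite | $O(\sqrt{\log n})$ [2] | $O(\log n)$ |
| Chordal | $O(\log^2n)$ [3] | $O(\log^{5/2}n)$ |
| Planar | $O(\mathrm{OPT}^{\delta})$ for every $\delta>0$ [16] | $O(k^{\delta})$ for every $\delta>0$ |

In every row, the same modulator approximates $\mathbf{ed}_{\mathcal H}$ within the ratio in the last column times $O(\min\{k,\log n\})$. Its size is within twice the ratio in the middle column.

By Lemma 5.2, an asymptotic improvement in either of the first two rows would improve the ratio of [11] for ordinary treewidth.

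## 7 Conclusion

For every hereditary union-closed class, the size of a modulator and the treedepth and treewidth of its torso can be minimized together, up to absolute constants. In polynomial time, an approximation for deletion is the only class-specific ingredient needed to decompose or eliminate, and for recognizable classes it is also necessary.

We leave the following questions open.

- Can the logarithmic loss in Lemma 5.1 be avoided?
- Theorem 2 multiplies the ratio for deletion by the ratio for sparse vertex cuts. Can the product be replaced by a sum?
- Does Theorem 1 extend to further measures of the torso, such as pathwidth or the Hadwiger number?
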